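\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite,times}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Ho}{\mathring{H}^1(D)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title[Sharp Conditions in a Constrained MEMS Model]{Sharp Conditions on the Dielectric Profile in a Constrained MEMS Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The parabolic obstacle problem proposed by Lauren\c{c}ot and Walker for a microelectromechanical system (MEMS) with dielectric profile $W$ is considered. Maximal stationary solutions and a zipping threshold are obtained when $1/W$ is merely integrable, and no weaker condition on the distribution function of $W$ suffices. The maximal state at the threshold is unzipped. Above the threshold, every energy solution is zipped after an explicit time of optimal order. The integrability exponents of $1/W$ which guarantee uniqueness are determined in all dimensions.
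\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the influence of the coefficient $W$ on the obstacle problem
\begin{subequations}\label{P}
\begin{align}
\partial_t u-\Delta u+\partial\mathbb{I}_{[-1,\infty)}(u)&\owns-\frac{\lambda}{2(1+u+W(x))^2}\,,\qquad t>0\,,\quad x\in D\,,\label{Pa}\\
u&=0\,,\qquad t>0\,,\quad x\in\partial D\,,\\
u(0)&=u_0\,,\qquad x\in D\,,
\end{align}
\end{subequations}
which was derived in \cite{LWm} and analyzed in \cite{LW} by Lauren\c{c}ot and Walker as a model for an electrostatic microelectromechanical system (MEMS). The unknown $u$ is the deflection of a membrane attracted by a ground plate at height $-1$. The parameter $\lambda>0$ measures the applied voltage, and the function $W\ge0$ is inversely proportional to the permittivity of the membrane. The graph $\partial\mathbb{I}_{[-1,\infty)}(r)$, which equals $\{0\}$ for $r>-1$ and $(-\infty,0]$ for $r=-1$, keeps the membrane above the plate.

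In the classical model \cite{Pe02,EGG10}, equation \eqref{Pa} is replaced by
\begin{equation}\label{Pe}
\partial_tu-\Delta u=-\frac{\lambda f(x)}{2(1+u)^2}\,,
\end{equation}
and stationary solutions disappear when $\lambda$ exceeds a pull-in value $\lambda_*$. In \eqref{P} the membrane may instead come to lie on the plate. We use the terminology of \cite{LW}.

\begin{definition*}
The coincidence set of a measurable function $v\ge-1$ on $D$ is $\mathcal{C}(v):=\{x\in D\,;\,v(x)=-1\}$. We call $v$ zipped if $|\mathcal{C}(v)|>0$ and unzipped if $|\mathcal{C}(v)|=0$.
\end{definition*}

Assuming $1/W\in L_2(D)$, the main stationary result of \cite{LW}, Theorem~2.2 therein, provides a maximal stationary solution for each $\lambda$, together with a threshold $\Lambda_z$ below which it is unzipped and above which it is zipped. The case $\lambda=\Lambda_z$ is not covered. Uniqueness for the evolution problem is stated in \cite[Theorem~2.5]{LW} when, in addition, $1/W\in L_r(D)$ with $r>3d/2$, where $d$ is the dimension. If moreover $W$ is bounded and $u_0=0$, then the solution zips in finite time for each $\lambda>\Lambda_z$ \cite[Theorem~2.7]{LW}, but the proof gives no bound on this time near $\Lambda_z$. Whether the constraint remains active at all large times for general energy solutions is left open in \cite[Remark~6.1]{LW}, even for large $\lambda$. Later work on constrained MEMS models, such as \cite{LWv,LNW}, deals with fourth-order equations coupled to the electrostatic potential, and we know of no improvement of these results on \eqref{P}.

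Our aim is to find the exact assumptions on $W$ behind these statements. The stationary theory and the existence of energy solutions turn out to require only $1/W\in L_1(D)$, and this condition is optimal for the former. Under this sole assumption we settle the case $\lambda=\Lambda_z$ and show that, for $\lambda>\Lambda_z$, all energy solutions are permanently zipped after a time of order $(\lambda-\Lambda_z)^{-1/2}$. We also identify the range of $r$ in which uniqueness holds. Precise statements follow in the next section.

\section{Main Results}\label{S2}

In what follows, $D\subset\R^d$, $d\ge1$, is a bounded smooth domain and $Q_T:=(0,T)\times D$. Except in Theorem~\ref{T2} and its proof, we suppose that
\begin{equation}\label{W}
W:D\to[0,\infty)\ \text{ is measurable and }\ 1/W\in L_1(D)\,.
\end{equation}
Inequalities between functions hold almost everywhere. We write $\Ho$ for the space of $H^1$-functions with zero trace and set
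$$
\A:=\{v\in\Ho\cap L_\infty(D)\,;\,v\ge-1\}\,,\qquad g_W(v):=\frac{1}{2(1+v+W)^2}\,.
$$
The inverse of the Dirichlet operator $-\Delta$ is denoted by $\G$, and $\tau:=\|\G1\|_\infty$.

\subsection{Stationary Problem}

Under \eqref{W} the function $g_W(u)$ need not be integrable on $\mathcal{C}(u)$. However,
\begin{equation}\label{basic}
0\le(1+u)g_W(u)\le\frac{1}{2W}\quad\text{for }\ u\ge-1\,,
\end{equation}
so that $g_W(u)(v-u)$ has an integral in $(-\infty,\infty]$ for all $u,v\in\A$. The problem therefore makes sense as a variational inequality.

\begin{definition}\label{D1}
A function $u\in\A$ is a stationary solution to \eqref{P} if
\begin{equation}\label{VI}
\int_D\big[\nabla u\cdot\nabla(v-u)+\lambda g_W(u)(v-u)\big]\,\rd x\ge0\,,\qquad v\in\A\,.
\end{equation}
\end{definition}

When $1/W\in L_2(D)$, these are exactly the stationary solutions of \cite{LW}, see Remark~\ref{R1}. Our main result reads as follows.

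\begin{thm}[{\bf Maximal Stationary Solutions}]\label{T1}
Assume \eqref{W}. For each $\lambda>0$ there is a largest stationary solution $U_\lambda$ to \eqref{P}. It is non-increasing in $\lambda$ and satisfies $-1\le U_\lambda\le0$ and $\|\nabla U_\lambda\|_2^2\le\lambda\|1/W\|_1$. Furthermore, there is $\Lambda_z\in(0,\infty)$ with the following properties:
\begin{itemize}
\item[(i)] If $\lambda<\Lambda_z$, then $U_\lambda\ge-\lambda/\Lambda_z>-1$ and $U_\lambda\in W_p^2(D)$ for all $p\in(1,\infty)$.
\item[(ii)] If $\lambda=\Lambda_z$, then $U_\lambda$ is unzipped and $\Delta U_\lambda=\lambda g_W(U_\lambda)\in L_1(D)$.
\item[(iii)] If $\lambda>\Lambda_z$, then every stationary solution is zipped.
\end{itemize}
\end{thm}

The proof is given in Section~\ref{S3}. As in \cite{LW} we use a monotone iteration, and we regularize the reaction term as is customary for singular absorptions \cite{Ph87,DM03}. The $L_1$-theory of monotone graphs used in \cite{LW} is no longer available. We obtain compactness instead by comparing the iterates with a minimizer of the energy
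$$
\mathcal{E}_W(v):=\frac12\int_D|\nabla v|^2\,\rd x-\frac\lambda2\int_D\frac{\rd x}{1+v+W}\,.
$$

Assumption \eqref{W} cannot be relaxed, even if one drops the boundary condition and keeps only one inequality of the equation. A \emph{rearrangement} of a function on $D$ is a function with the same distribution function.

\begin{thm}[{\bf Optimality}]\label{T2}
Every measurable $W_0:D\to[0,\infty)$ with $1/W_0\notin L_1(D)$ has a rearrangement $W$ with the following property. Let $\lambda>0$ and let $u:D\to[-1,0]$ be measurable, $u\not\equiv-1$, with $g_W(u)\one_{\{u>-1\}}\in L_{1,loc}(D)$ and
\begin{equation}\label{weak}
\Delta u\ge\lambda g_W(u)\one_{\{u>-1\}}\quad\text{in }\ \mathcal{D}'(D)\,.
\end{equation}
Then $u$ is unzipped. For $\lambda$ large, no such function $u$ exists.
\end{thm}

Thus, among all conditions involving only the distribution function of $W$, \eqref{W} is the weakest one under which zipped states exist, and also the weakest one under which stationary solutions exist for all $\lambda$. Theorem~\ref{T2} is proved in Section~\ref{S4}.

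\subsection{Evolution Problem}

We adapt the energy solutions of \cite{LW} in the same way, using the space of test functions $\mathcal{V}_T:=L_2(0,T;\Ho)\cap L_\infty(Q_T)$.

\begin{definition}\label{D2}
Given $u_0\in\A$, a function $u:[0,\infty)\to\A$ with $u(0)=u_0$ is an energy solution to \eqref{P} if, for all $T>0$, it belongs to $W_2^1(0,T;L_2(D))\cap\mathcal{V}_T$ and satisfies
\begin{equation}\label{EI}
\frac12\int_0^T\|\partial_tu\|_2^2\,\rd t+\mathcal{E}_W(u(T))\le\mathcal{E}_W(u_0)
\end{equation}
and, for all $v\in\mathcal{V}_T$ with $v\ge-1$,
\begin{equation}\label{PVI}
\int_{Q_T}\big[(\partial_tu+\lambda g_W(u))(v-u)+\nabla u\cdot\nabla(v-u)\big]\,\rd x\rd t\ge0\,.
\end{equation}
\end{definition}

For $1/W\in L_2(D)$ these are the energy solutions of \cite{LW} which are bounded on each $Q_T$.

\begin{thm}[{\bf Existence}]\label{T3}
Assume \eqref{W}. For all $\lambda>0$ and $u_0\in\A$ there is a maximal energy solution to \eqref{P}, that is, one lying above all others. It is bounded from above by $\|(u_0)_+\|_\infty$ and is non-decreasing with respect to $u_0$.
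\end{thm}

Whether other energy solutions exist is governed by the condition
\begin{equation}\label{U}
r\ge3\ \text{ if }d=1\,,\qquad r>3\ \text{ if }d=2\,,\qquad r\ge\frac{3d}{2}\ \text{ if }d\ge3\,.
\end{equation}

\begin{thm}[{\bf Uniqueness and Non-Uniqueness}]\label{T4}\
\begin{itemize}
\item[(i)] If $1/W\in L_r(D)$ for some $r$ satisfying \eqref{U}, then the energy solution is unique for all $\lambda>0$ and $u_0\in\A$.
\item[(ii)] Let $D$ be the unit ball. There are $\lambda>0$, $u_0\in\A$, and $W\in C(\bar D)$, with $1/W\in L_r(D)$ for every $r\ge1$ violating \eqref{U}, for which \eqref{P} has at least two energy solutions.
\end{itemize}
\end{thm}

Compared with \cite[Theorem~2.5]{LW}, the endpoint $r=3d/2$ is gained for $d\ge3$ and shown to fail for $d=2$. For $d=1$ the range stated there has to be reduced to $r\ge3$, which is what the H\"older inequality in its proof requires. Indeed, our one-dimensional counterexample is
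$$
W(x)=2|x|^{1/3}-|x|^{4/3}\,,\qquad u_0(x)=|x|^{4/3}-1\,,\qquad\lambda=32/9\,.
$$
Theorems~\ref{T3} and~\ref{T4} are proved in Section~\ref{S5}. For $d\le2$ the loss of uniqueness is akin to the one found in \cite{FW68} for concave sources. Non-uniqueness for a singular absorption with constant coefficients is shown in \cite{Wi07}.

Our last result says that $\Lambda_z$ is also the dynamical threshold, whether or not solutions are unique.

\begin{thm}[{\bf Large Time Behavior and Zipping Time}]\label{T5}
Assume \eqref{W}. Let $u$ be an energy solution to \eqref{P} with $u_0\in\A$, and set $M:=\|(u_0)_+\|_\infty$.
\begin{itemize}
\item[(i)] There holds $\|(u(t)-U_\lambda)_+\|_2\to0$ as $t\to\infty$. If $u$ is maximal and $u_0\ge U_\lambda$, then $u(t)\ge U_\lambda$ and $u(t)\to U_\lambda$ in $L_2(D)$. In that case $u(t)$ is never zipped when $\lambda\le\Lambda_z$.
\item[(ii)] If $\lambda>\Lambda_z$, then $u(t)$ is zipped for every
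\begin{equation}\label{Tz}
t>2\pi\tau\left(\frac{3(1+M)\lambda}{\lambda-\Lambda_z}\right)^{1/2}.
\end{equation}
\item[(iii)] If $\inf U_{\Lambda_z}>-1$, then there is $c>0$ such that, for $0<\lambda-\Lambda_z<c$, the maximal energy solution with $u_0=0$ is unzipped for $t\le c(\lambda-\Lambda_z)^{-1/2}$.
\end{itemize}
\end{thm}

The profile $W$ enters \eqref{Tz} only through $\Lambda_z$. The assumption in (iii) holds when $d=1$ and $W$ is a small constant, see case (II)(ii) of \cite[Theorem~4.3]{LW} and its proof, so the exponent $1/2$ is optimal. Bounds of this order go back to Lacey \cite{La83} for blow-up problems. For \eqref{Pe} they were obtained by Ghoussoub and Guo \cite{GhG08} by linearizing at the extremal stationary solution, assumed to be regular; see also \cite{YZ10} for further estimates on touchdown times. Our proof of (iii) uses this linearization. The proof of (ii), given in Section~\ref{S6}, needs no information on $U_{\Lambda_z}$: it builds a stationary subsolution from a weighted time average of the trajectory.

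\section{Stationary Solutions}\label{S3}

We begin with the notion of subsolution on which the proof of Theorem~\ref{T1} rests. In this section $\vartheta$ always denotes a non-negative function in $\Ho\cap L_\infty(D)$.

\begin{definition}
A function $\sigma\in\A$ is a stationary subsolution if, for all $\vartheta$,
\begin{equation}\label{sub}
\int_D\big[\nabla\sigma\cdot\nabla\vartheta+\lambda g_W(\sigma)\one_{\{\sigma>-1\}}\vartheta\big]\,\rd x\le0\,.
\end{equation}
\end{definition}

This property persists when $\lambda$ is decreased or $W$ is increased. Taking $\vartheta=\sigma_+$ gives $\sigma\le0$. Taking then $\vartheta=-\sigma$ and adding \eqref{basic} gives $g_W(\sigma)\one_{\{\sigma>-1\}}\in L_1(D)$. The next lemma is an inequality of Lewy--Stampacchia type.

\begin{lem}\label{L1}
A stationary solution $u$ is a stationary subsolution and satisfies, for all $\vartheta$,
\begin{equation}\label{super}
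\int_D\big[\nabla u\cdot\nabla\vartheta+\lambda g_W(u)\vartheta\big]\,\rd x\ge0\,.
\end{equation}
In particular, $\Delta u=\lambda g_W(u)\in L_1(D)$ if $u$ is unzipped.
\end{lem}

\begin{proof}
The choice $v=u+\vartheta$ in \eqref{VI} gives \eqref{super}. For $s>0$ put $\vartheta_s:=\min\{\vartheta,(1+u)/s\}$ and choose $v=u-s\vartheta_s$. Since $\nabla u\cdot\nabla\vartheta_s\ge0$ where $s\vartheta\ge1+u$, we find
$$
\int_{\{s\vartheta<1+u\}}\nabla u\cdot\nabla\vartheta\,\rd x+\lambda\int_Dg_W(u)\vartheta_s\,\rd x\le0\,.
$$
As $s\searrow0$, $\vartheta_s$ increases to $\vartheta\one_{\{u>-1\}}$. Since $\nabla u=0$ on $\mathcal{C}(u)$, we obtain \eqref{sub}.
\end{proof}

\begin{prop}[{\bf Stationary Solutions}]\label{P1}
For each $\lambda>0$ there is a stationary solution $U_\lambda$ which lies above all stationary subsolutions and satisfies $\|\nabla U_\lambda\|_2^2\le\lambda\|1/W\|_1$.
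\end{prop}

\begin{proof}
By \eqref{W} and dominated convergence, the second term of $\mathcal{E}_W$ is bounded and continuous under a.e.\ convergence on $\{v\in\Ho\,;\,v\ge-1\}$. Hence $\mathcal{E}_W$ has a minimizer $\sigma_0$ on this set. Replacing it by $\min\{\sigma_0,0\}$, we may assume $\sigma_0\in\A$. From $\mathcal{E}_W(\sigma_0)\le\mathcal{E}_W(0)\le0$ we get $\|\nabla\sigma_0\|_2^2\le\lambda\|1/W\|_1$. For $v\in\A$ and $s\in(0,1)$, the concavity of $r\mapsto-1/(1+r+W)$ yields
\begin{align*}
0&\le\frac{\mathcal{E}_W(\sigma_0+s(v-\sigma_0))-\mathcal{E}_W(\sigma_0)}{s}\\
&\le\int_D\big[\nabla\sigma_0\cdot\nabla(v-\sigma_0)+\lambda g_W(\sigma_0)(v-\sigma_0)\big]\,\rd x+\frac s2\|\nabla(v-\sigma_0)\|_2^2\,.
\end{align*}
So $\sigma_0$ is a stationary solution, and thus a subsolution.

Set $u^0:=0$. For $n\ge1$, define the bounded function $f_n:=\lambda g_W(u^{n-1}+1/n)$ and let $u^n\in\A$ solve the classical obstacle problem
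\begin{equation}\label{it}
\int_D\big[\nabla u^n\cdot\nabla(v-u^n)+f_n(v-u^n)\big]\,\rd x\ge0\,,\qquad v\in\A\,.
\end{equation}
Its solution is unique, is non-increasing with respect to $f_n$, and satisfies $\Delta u^n=f_n\one_{\{u^n>-1\}}\ge0$, see \cite{KS}. By induction, $(u^n)$ is non-increasing and $(f_n)$ is non-decreasing. We claim that
\begin{equation}\label{claim}
\sigma\le u^n\ \text{ for each stationary subsolution $\sigma$ for the profile $W+\ve$, $\ 0\le\ve\le1/n$}\,.
\end{equation}
Indeed, $\sigma\le u^0$. If $\sigma\le u^{j-1}$ with $j\le n$, then $f_j\le\lambda g_{W+\ve}(\sigma)$. The function $\vartheta=(\sigma-u^j)_+$ vanishes on $\mathcal{C}(\sigma)$, and subtracting \eqref{it} for $u^j$ with $v=u^j+\vartheta$ from \eqref{sub} gives $\|\nabla\vartheta\|_2^2\le0$. This proves \eqref{claim}.

In particular $u^n\ge\sigma_0$. As $u^n$ is subharmonic, $\int_D\nabla u^n\cdot\nabla(u^n-\sigma_0)\,\rd x\le0$, and therefore $\|\nabla u^n\|_2\le\|\nabla\sigma_0\|_2$. Consequently, $u^n$ decreases to some $U_\lambda\in\A$ and converges weakly in $\Ho$, while $f_n$ increases to $\lambda g_W(U_\lambda)$. We write \eqref{it} as
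\begin{equation}\label{split}
\int_D\nabla u^n\cdot\nabla v\,\rd x+\int_Df_n(1+v)\,\rd x\ge\|\nabla u^n\|_2^2+\int_Df_n(1+u^n)\,\rd x\,.
\end{equation}
Weak and monotone convergence apply on the left, and weak lower semicontinuity and Fatou's lemma on the right. In view of \eqref{basic}, $U_\lambda$ satisfies \eqref{VI}. Its maximality is \eqref{claim} with $\ve=0$.
\end{proof}

\begin{rem}\label{R1}
If $1/W\in L_2(D)$, then Lemma~\ref{L1} gives $\lambda g_W(u)\one_{\{u>-1\}}\le\Delta u\le\lambda g_W(u)$. Hence $\Delta u\in L_1(D)$ and the differential inclusion holds a.e., as required in \cite{LW}. Conversely, the stationary solutions of \cite{LW} are bounded and have an integrable Laplacian, so they lie in $\A$ and satisfy \eqref{VI} by Green's formula. In general, \eqref{claim} shows that $U_\lambda$ is the limit as $\ve\to0$ of the maximal solutions of \cite{LW} for $W+\ve$. The requirement $g_W(u)\in L_1(D)$ of \cite{LW} cannot be kept under \eqref{W}: for $d=1$ coincidence sets are intervals by convexity, and $1/W^2$ may fail to be integrable on every interval.
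\end{rem}

By maximality, $U_\lambda$ is non-increasing in $\lambda$. We define
$$
\Lambda_z:=\sup\{\lambda>0\,;\,U_\lambda\text{ is unzipped}\}\,.
$$
The following lower bound will also be the key to Theorem~\ref{T5}. As in \cite{BCMR}, some room is gained at the cost of lowering the parameter, but here a dilation is enough.

\begin{lem}\label{L2}
Let $\mu>0$ and $\delta\ge0$, and let $z$ be a measurable function with $\inf z>-1$ and $z+\mu\G g_W(z)\le\delta$ in $D$. Then $\mu\le(1+\delta)^3\Lambda_z$.
\end{lem}

\begin{proof}
Put $\theta:=1/(1+\delta)$ and $\sigma:=-\theta\mu\G g_W(z)$. Then $1+\sigma\ge\theta(1+z)>0$. Hence $1+\sigma+W\ge\theta(1+z+W)$ and
$$
\Delta\sigma=\theta\mu g_W(z)\ge\theta^3\mu g_W(\sigma)\,.
$$
So $\sigma$ is an unzipped subsolution for the parameter $\theta^3\mu$, and $U_{\theta^3\mu}\ge\sigma$ is unzipped.
\end{proof}

\begin{prop}[{\bf The Threshold}]\label{P2}
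There holds $8/(27\tau)\le\Lambda_z<\infty$, and $U_{\Lambda_z}$ is unzipped.
\end{prop}

\begin{proof}
The lower bound is Lemma~\ref{L2} with $z=-1/3$ and $\delta=0$. Next, fix a non-negative $\chi\in C_c^\infty(D)$, $\chi\not\equiv0$. If an unzipped function with values in $[-1,0]$ satisfies \eqref{weak}, then
\begin{equation}\label{upper}
\lambda\int_Dg_W(0)\chi\,\rd x\le\|\Delta\chi\|_1\,.
\end{equation}
Hence $\Lambda_z<\infty$.

As $\lambda\nearrow\Lambda_z$, $U_\lambda$ decreases to some $V\in\A$ with $V\ge U_{\Lambda_z}$, weakly in $\Ho$. By Lemma~\ref{L1} and monotone convergence, $\int_D[\nabla V\cdot\nabla\vartheta+\Lambda_zg_W(V)\vartheta]\,\rd x=0$ for all $\vartheta$. Thus $V$ is a subsolution, so that $V=U_{\Lambda_z}$, and $F:=\Delta V=\Lambda_zg_W(V)$ is locally integrable and positive a.e.

Level sets of such a function are null sets \cite{APR}, and we include a short proof for the one we need. If $|\mathcal{C}(V)|>0$, pick a density point $x_0$ of $\mathcal{C}(V)$ which is a Lebesgue point of $F$ with $F(x_0)>0$. Let $m(r)$ be the mean of $1+V$ over $B_r(x_0)$, so that $m(0+)=0$. The mean of $V$ over $\partial B_\varrho(x_0)$ has derivative $\varrho/d$ times the mean of $F$ over $B_\varrho(x_0)$. Therefore
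$$
m(r)=\frac{F(x_0)+o(1)}{2(d+2)}\,r^2\quad\text{as }\ r\to0\,.
$$
Since $1+V$ is non-negative and subharmonic, it is bounded by $2^dm(2r)$ on $B_r(x_0)$. This gives
$$
m(r)\le2^dm(2r)\,\frac{|B_r(x_0)\setminus\mathcal{C}(V)|}{|B_r(x_0)|}=o(r^2)\,,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
In view of Lemma~\ref{L1}, Propositions~\ref{P1} and~\ref{P2}, and the definition of $\Lambda_z$, only (i) remains. Let $\theta:=\lambda/\Lambda_z<1$. Then
$$
\Delta(\theta U_{\Lambda_z})=\lambda g_W(U_{\Lambda_z})\ge\lambda g_W(\theta U_{\Lambda_z})\,,
$$
so that $U_\lambda\ge\theta U_{\Lambda_z}\ge-\theta$. Hence $\Delta U_\lambda=\lambda g_W(U_\lambda)$ is bounded, and elliptic regularity applies.
\end{proof}

\section{Absence of Zipped States when $1/W$ Is Not Integrable}\label{S4}

To prove Theorem~\ref{T2} we spread the small values of $W_0$ so finely over $D$ that no membrane can avoid them on its way to the plate. Let $\mathcal{K}$ be the set of measurable $v:D\to[0,1]$ with $\Delta v\ge0$ in $\mathcal{D}'(D)$. By Caccioppoli's inequality, $\mathcal{K}$ is bounded in $H^1_{loc}(D)$, and thus relatively compact in $L_1(D)$. We fix an increasing sequence of smooth domains $D_l\Subset D$ exhausting $D$.

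\begin{lem}\label{L3}
Let $v\in\mathcal{K}$ be such that $\{v=0\}$ and $\{v>0\}$ both have positive measure. Then there are $l\ge1$ and $c>0$ such that $|D_l\cap\{s<v<2s\}|\ge cs$ for all small $s>0$.
\end{lem}

\begin{proof}
Choose $l$ such that both sets meet $D_l$ in positive measure, and a non-negative $\chi\in C_c^\infty(D)$ equal to one on $D_l$. Put $v_s:=\min\{(v-s)_+,s\}$. Testing $\Delta v\ge0$ with $\chi v_s$ gives
$$
\int_{D_l}|\nabla v_s|^2\,\rd x\le-\int_Dv_s\nabla v\cdot\nabla\chi\,\rd x\le C_1s\,.
$$
Poincar\'e's inequality for functions in $W_1^1(D_l)$ vanishing on $\{v=0\}$ gives, for $s$ small,
$$
\int_{D_l}|\nabla v_s|\,\rd x\ge c_1\int_{D_l}v_s\,\rd x\ge c_1s\,|D_l\cap\{v\ge2s\}|\ge c_2s\,.
$$
Since $\nabla v_s=0$ outside $\{s<v<2s\}$, the Cauchy--Schwarz inequality yields the assertion with $c=c_2^2/C_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
For $k\ge1$ set
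$$
m_k:=|\{2^{-k-1}<W_0\le2^{-k}\}|+2^{-k}|\{W_0=0\}|\,.
$$
Since $1/W_0\notin L_1(D)$, these numbers satisfy
\begin{equation}\label{mk}
\sum_{j\ge k}m_j\le|\{W_0\le2^{-k}\}|\,,\qquad\sum_{k\ge1}2^km_k=\infty\,.
\end{equation}
Let $\psi:\R\to[0,1]$ be Lipschitz continuous, equal to one on $[1,2]$ and to zero outside $(1/2,4)$. The set
$$
\mathcal{K}_k:=\{\one_{D_l}\psi(2^kv)\,;\,v\in\mathcal{K}\,,\ l\le k\}
$$
is relatively compact in $L_1(D)$. Hence, if $D$ is cut into cells by a sufficiently fine cubic grid, each $h\in\mathcal{K}_k$ is within $8^{-k}$ in $L_1(D)$ of the step function formed by its cell averages. Let $E_k\subset D$ occupy the fraction $m_k/|D|$ of each cell. Then $|E_k|=m_k$ and
\begin{equation}\label{mix}
\int_{E_k}h\,\rd x\ge\frac{m_k}{|D|}\int_Dh\,\rd x-8^{-k}\,,\qquad h\in\mathcal{K}_k\,.
\end{equation}
The sets $F_0:=D$ and $F_k:=\bigcup_{j\ge k}E_j$ decrease to a null set. We may thus choose a measure-preserving map $\iota:D\to(0,|D|)$ sending $F_k\setminus F_{k+1}$ into $(|F_{k+1}|,|F_k|)$ for each $k\ge0$, up to null sets. Define $W:=W_0^\uparrow\circ\iota$, where $W_0^\uparrow$ is the non-decreasing rearrangement of $W_0$ on $(0,|D|)$. Then $W$ is a rearrangement of $W_0$. By \eqref{mk}, $|F_k|\le|\{W_0\le2^{-k}\}|$, so that $W\le2^{-k}$ on $E_k$.

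Now let $u$ be as in the statement and suppose that it is zipped. Lemma~\ref{L3} applies to $v:=1+u$. Together with \eqref{mix}, it shows that the sets
$$
S_k:=E_k\cap D_l\cap\{2^{-k-1}<v<2^{2-k}\}
$$
satisfy $|S_k|\ge c\,2^{-k}m_k/|D|-8^{-k}$ for all $k$ larger than some $k_0$. On $S_k$ we have $g_W(u)\ge4^k/50$, and each point belongs to at most three of these sets. Consequently,
$$
\int_{D_l}g_W(u)\one_{\{u>-1\}}\,\rd x\ge\frac{1}{150}\sum_{k>k_0}\Big(\frac{c\,2^km_k}{|D|}-2^{-k}\Big)=\infty\,,
$$
contrary to the assumption. So $u$ is unzipped, and \eqref{upper} then bounds $\lambda$.
\end{proof}

\section{The Evolution Problem: Existence, Uniqueness, and Non-Uniqueness}\label{S5}

We first set up a comparison principle. Consider a function $u\ge-1$ in
$$
W_1^1(0,T;L_1(D))\cap L_2(0,T;H^1(D))\cap L_\infty(Q_T)\,.
$$
We call it a \emph{subsolution} on $Q_T$ if $u\le0$ on $(0,T)\times\partial D$ and
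$$
\partial_tu-\Delta u+\lambda g_W(u)\one_{\{u>-1\}}\le0\,,
$$
and a \emph{supersolution} if $u\ge0$ on $(0,T)\times\partial D$ and $\partial_tu-\Delta u+\lambda g_W(u)\ge0$. Both inequalities are tested with non-negative functions in $\mathcal{V}_T$. An energy solution is both a subsolution and a supersolution: the proof of Lemma~\ref{L1} applies to \eqref{PVI}, because $\partial_tu=0$ a.e.\ on $\{u=-1\}$. As in Remark~\ref{R1}, this gives the agreement of Definition~\ref{D2} with the one in \cite{LW} when $1/W\in L_2(D)$.

\begin{lem}\label{L4}
Let $1/W\in L_r(D)$ with $r$ satisfying \eqref{U}. If $u$ is a subsolution and $w$ a supersolution on $Q_T$ with $u(0)\le w(0)$, then $u\le w$ in $Q_T$.
\end{lem}

\begin{proof}
We may assume $r<\infty$. Condition \eqref{U} says that $\Ho$ embeds in $L_{2r/(r-3)}(D)$. The norm of $W^{-3}\one_{\{W^{-3}>K\}}$ in $L_{r/3}(D)$ tends to zero as $K\to\infty$. Hence, for $K$ large, H\"older's inequality gives
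$$
\lambda\int_DW^{-3}\xi^2\,\rd x\le\|\nabla\xi\|_2^2+\lambda K\|\xi\|_2^2\,,\qquad\xi\in\Ho\,.
$$
The function $\xi:=(u-w)_+$ vanishes where $u=-1$, and $(g_W(w)-g_W(u))\xi\le W^{-3}\xi^2$. Testing both inequalities with $\xi\one_{(0,t)}$ and subtracting, we obtain
$$
\frac12\|\xi(t)\|_2^2\le\lambda K\int_0^t\|\xi(s)\|_2^2\,\rd s\,,
$$
and Gronwall's lemma gives $\xi=0$.
\end{proof}

Lemma~\ref{L4} proves Theorem~\ref{T4}~(i). It applies in particular to the profiles $W+\ve$, $\ve>0$. For these, \cite[Theorem~2.4]{LW} provides, for each $u_0\in\A$, an energy solution $u_\ve$ with $u_\ve\le\|(u_0)_+\|_\infty$.

\begin{proof}[Proof of Theorem~\ref{T3}]
Subsolutions remain subsolutions when the profile is increased. By Lemma~\ref{L4}, $u_\ve$ therefore decreases to a limit $u$ as $\ve\searrow0$, and
\begin{equation}\label{max}
\sigma\le u\ \text{ in $Q_T$ for every subsolution $\sigma$ on $Q_T$ with $\sigma(0)\le u_0$}\,.
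\end{equation}
The energy inequality for $u_\ve$ implies
$$
\int_0^T\|\partial_tu_\ve\|_2^2\,\rd t+\|\nabla u_\ve(T)\|_2^2\le\|\nabla u_0\|_2^2+\lambda\|1/W\|_1\,,\qquad T>0\,.
$$
Thus $\partial_tu_\ve$ and $\nabla u_\ve$ converge weakly in $L_2(Q_T)$, and $u_\ve(T)\rightharpoonup u(T)$ in $\Ho$. Inequality \eqref{EI} follows from lower semicontinuity and dominated convergence. In \eqref{PVI}, the term $\partial_tu_\ve\,(v-u_\ve)$ passes to the limit because $u_\ve\to u$ in $L_2(Q_T)$. The other terms are treated as in \eqref{split}, since $g_{W+\ve}(u_\ve)$ increases to $g_W(u)$. So $u$ is an energy solution, and \eqref{max} gives its maximality and its monotonicity in $u_0$.
\end{proof}

We now turn to the counterexamples, so let $D$ be the unit ball. In low dimensions we construct a stationary solution touching the plate at one point, from which the maximal energy solution lifts off.

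\begin{proof}[Proof of Theorem~\ref{T4}~(ii) for $d\in\{1,2\}$]
Define the radial functions
$$
Z(\varrho):=\begin{cases}\varrho^{1/3}\,,&d=1\,,\\ \varrho^{2/3}\big(\log(e/\varrho)\big)^{1/2}\,,&d=2\,,\end{cases}
\qquad
N(\varrho):=\int_0^\varrho s^{1-d}\int_0^s\frac{a^{d-1}}{Z(a)^2}\,\rd a\,\rd s
$$
of $\varrho=|x|$. Then $\Delta N=Z^{-2}$ and $N\le9Z/4$. Indeed, $N=9\varrho^{4/3}/4$ if $d=1$, and $N'\le3\varrho^{-1/3}/2$ if $d=2$. We set
$$
K:=\frac{9}{2N(1)}\ge2\,,\qquad\lambda:=\frac{2K^2}{N(1)}\,,\qquad u_0:=\frac{N}{N(1)}-1\,,\qquad W:=KZ-\frac{N}{N(1)}\,.
$$
Since $KZ/2\le W\le KZ$, we have $1/W\in L_r(D)$ for all $r<3$ if $d=1$, and for $r=3$ if $d=2$. Moreover, $u_0\in\A$ and $\Delta u_0=\lambda g_W(u_0)$. Hence $u_0$ is a time-independent energy solution, and it remains to show that it is not the maximal one.

By Lemma~\ref{L4}, $w_\ve:=u_\ve-u_0\ge0$. In particular $u_\ve>-1$ a.e., and
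\begin{equation}\label{lift}
\partial_tw_\ve-\Delta w_\ve=\frac\lambda2\left[\frac{1}{(KZ)^2}-\frac{1}{(KZ+w_\ve+\ve)^2}\right]\ge\frac{3\lambda}{8(KZ)^3}\min\{KZ,w_\ve+\ve\}\,.
\end{equation}
Put $t_k:=\sum_{j>k}j^{-3/2}$ and consider the property
\begin{equation}\label{Hk}
w_\ve+\ve\ge4^{-k}\quad\text{in }\ (t_k,\infty)\times B_{2^{-k}}(0)\,,
\end{equation}
which is trivially true when $4^{-k}\le\ve$. Suppose that it holds for some large $k$. For times larger than $t_k$, the minimum in \eqref{lift} is then at least $4^{-k}$ on $A_k:=\{4^{-k}<|y|<2^{-k}\}$. The Dirichlet heat kernel of $D$ satisfies $p_s(x,y)\ge cs^{-d/2}$ for $|x|,|y|\le1/2$ and $|x-y|^2\le s\le1$. Hence, for $t>t_{k-1}$ and $|x|<2^{1-k}$, Duhamel's formula gives
$$
w_\ve(t,x)\ge c'4^{-k}I_k\,,\qquad I_k:=\int_{9\cdot4^{-k}}^{k^{-3/2}}s^{-d/2}\,\rd s\int_{A_k}Z^{-3}\,\rd y\,,
$$
with $c'>0$ independent of $k$ and $\ve$. The two factors of $I_k$ are of order $k^{-3/4}$ and $k$ if $d=1$, and of order $k$ and $k^{-1/2}$ if $d=2$. In both cases $I_k\to\infty$. So there is $k_0$, independent of $\ve$, such that \eqref{Hk} for $k>k_0$ implies \eqref{Hk} for $k-1$. By descending induction, \eqref{Hk} holds for $k=k_0$. Letting $\ve\to0$, we see that the maximal energy solution exceeds $u_0$ by at least $4^{-k_0}$ in $(t_{k_0},\infty)\times B_{2^{-k_0}}(0)$.
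\end{proof}

In higher dimensions we show that one and the same initial state may either lift off or zip at once.

\begin{proof}[Proof of Theorem~\ref{T4}~(ii) for $d\ge3$]
Let $\lambda:=1/2$, $u_0:=|x|^{2/3}-1$, and $W:=\kappa|x|^{2/3}$, with $\kappa\in(0,1)$ to be chosen. Then $1/W\in L_r(D)$ for all $r<3d/2$, and in particular for $r=4$.

Put $q:=|x|^2+t$ and $\underline u:=q^{1/3}-t-1$. For $t\le1/8$ we have $1+\underline u\ge3q^{1/3}/4$ and
$$
\partial_t\underline u-\Delta\underline u+\lambda g_W(\underline u)\le\Big(\frac{11-6d}{9}+\frac49\Big)q^{-2/3}\le0\,.
$$
Also $\underline u\le0$ on $\partial D$ and $\underline u(0)=u_0$. By \eqref{max}, the maximal energy solution is unzipped for $t\le1/8$.

We next look for a zipped supersolution $\bar u=t^{1/3}F(s)-1$, where $s=|x|/\sqrt t$. The required differential inequality is
\begin{equation}\label{ss}
LF+\frac{1}{4(F+\kappa s^{2/3})^2}\ge0\,,\qquad LF:=-F''-\Big(\frac{d-1}{s}+\frac s2\Big)F'+\frac F3\,.
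\end{equation}
Fix $m\ge d+2$ with $(1+3d)m2^{-m}\le1/2$ and let
$$
h(s):=s^{2/3}+3d-(1+3d)s^{-m}\,.
$$
This function is increasing, with $h(1)=0$ and $h(s)\ge s^{2/3}+1$ for $s\ge2$. We have $L(s^{2/3}+3d)\ge d/3\ge1$ for $s\ge1$, while
$$
Ls^{-m}=s^{-m-2}\Big[\Big(\frac m2+\frac13\Big)s^2-m(m+2-d)\Big]
$$
is non-positive for $s\le2$ and at most $m2^{-m}$ for $s\ge2$. Thus $Lh\ge1/2$ on $[1,\infty)$. Set $F:=\Phi(h)$, where $\Phi(a):=a_+^2/(2\kappa)$ for $a\le\kappa$ and $\Phi(a):=a-\kappa/2$ for $a\ge\kappa$. Then $F$ is of class $C^{1,1}$, vanishes for $s\le1$, and satisfies
$$
LF=\Phi'(h)Lh-\Phi''(h)(h')^2+\frac13\big(\Phi(h)-h\Phi'(h)\big)\,.
$$
Where $h>\kappa$, this gives $LF\ge1/2-\kappa/6>0$. Where $0<h<\kappa$, we have $s\in(1,2)$, so that $F+\kappa s^{2/3}\le3\kappa$ and $LF\ge-C/\kappa$ with $C$ independent of $\kappa$. Hence \eqref{ss} holds for $\kappa$ small. In addition, $|\partial_t\bar u|\le Ct^{-2/3}$, $|\nabla\bar u|\le Ct^{-1/6}$, $\bar u(0)=u_0$, and $\bar u\ge0$ on $\partial D$ for $t\le1/4$. So $\bar u$ is a supersolution on $Q_{1/4}$.

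It remains to find an energy solution below $\bar u$. Let $v^0:=-1$ and let $v^{n+1}$ solve
$$
\partial_tv^{n+1}-\Delta v^{n+1}+\partial\mathbb{I}_{[-1,\infty)}(v^{n+1})\owns-\lambda g_W(v^n)
$$
with zero boundary values and initial value $u_0$. The right-hand sides are dominated by $W^{-2}\in L_2(D)$. By \cite[Chapter~III]{Br73}, for a right-hand side $G\in L_2(Q_T)$ this problem has a unique solution $v\in W_2^1(0,T;L_2(D))$. It depends continuously on $G$ in $C([0,T];L_2(D))$ and satisfies
\begin{equation}\label{id}
\int_0^T\|\partial_tv\|_2^2\,\rd t+\frac12\|\nabla v(T)\|_2^2=\frac12\|\nabla u_0\|_2^2+\int_{Q_T}G\,\partial_tv\,\rd x\rd t\,.
\end{equation}
Testing with positive parts of differences as in Lemma~\ref{L4}, we obtain by induction that $v^n\le v^{n+1}\le0$, and that $v^n\le\bar u$ in $Q_{1/4}$. By dominated convergence, the limit $v$ solves the problem with $G=-\lambda g_W(v)$. Since $2g_W(v)\partial_tv=-\partial_t(1+v+W)^{-1}$, identity \eqref{id} implies \eqref{EI}. Thus $v$ is an energy solution with $v(t,x)=-1$ for $|x|^2\le t\le1/4$, and it differs from the maximal one.
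\end{proof}

\section{The Evolution Problem: Convergence and Zipping Time}\label{S6}

Let $u$ and $M$ be as in Theorem~\ref{T5}. As $u$ need be neither unique nor monotone in time, we first place it below a monotone solution of a regularized problem.

\begin{lem}\label{L5}
For each $\ve>0$ there is an energy solution $w$ for the profile $W+\ve$ which is non-increasing in time and satisfies $u\le w\le M$.
\end{lem}

\begin{proof}
Let $w_0$ minimize the Dirichlet integral on $\{v\in\Ho\,;\,v\ge u_0\}$. Then $w_0$ is superharmonic and $u_0\le w_0\le M$. Let $w$ be the energy solution for $W+\ve$ starting from $w_0$. Since $u$ is a subsolution and $w_0$ a supersolution for this profile, Lemma~\ref{L4} gives $u\le w\le w_0$. Applying it once more, we get $w(\cdot+s)\le w$ for all $s>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}~(i)]
Take $\ve=1/n$ in Lemma~\ref{L5}. As $t\to\infty$, $w(t)$ decreases to some $\sigma\in\A$, weakly in $\Ho$ by \eqref{EI}. We test the subsolution inequality with $\vartheta(x)\one_{(t,t+1)}$ and let $t\to\infty$. By Fatou's lemma, $\sigma$ is a stationary subsolution for $W+1/n$, so $\sigma\le u^n$ by \eqref{claim}. Therefore
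$$
\limsup_{t\to\infty}\|(u(t)-U_\lambda)_+\|_2\le\|u^n-U_\lambda\|_2\,,
$$
and the right-hand side tends to zero as $n\to\infty$. The remaining assertions follow from \eqref{max} with $\sigma=U_\lambda$ and from Theorem~\ref{T1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}~(ii)]
Suppose that $u(T)$ is unzipped for some $T>0$. Fix $\ve>0$ and let $w$ be given by Lemma~\ref{L5}. Then $w(t)$ is unzipped for all $t\le T$, so that $\partial_tw-\Delta w=-\lambda g_W(w+\ve)$ in $Q_T$. Define
$$
\rho(t):=\frac2T\sin^2\Big(\frac{\pi t}{T}\Big)\one_{(0,T)}(t)\,,\qquad z:=\ve+\int_0^T\rho(t)w(t)\,\rd t\ge\ve-1\,,
$$
and note that $\int_\R\rho\,\rd t=1$. Let $(P_s)_{s\ge0}$ be the Dirichlet heat semigroup. Averaging Duhamel's formula against $\rho$ gives
\begin{equation}\label{Duh}
z=\ve+\int_0^T\rho(t)P_tw(0)\,\rd t-\lambda\int_0^\infty P_s\left[\int_0^T\rho(t+s)\,g_W(w(t)+\ve)\,\rd t\right]\rd s\,.
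\end{equation}
To bound the bracket from below, fix $x\in D$ and put $y(t):=1+w(t,x)+\ve+W(x)$. H\"older's inequality with exponents $2$, $4$, $4$ yields
$$
a(s):=\int_0^T\sqrt{\rho(t)\rho(t+s)}\,\rd t\le\left(\int_0^T\rho(t)y(t)\,\rd t\right)^{1/2}\left(\int_0^T\frac{\rho(t+s)}{y(t)^2}\,\rd t\right)^{1/4}.
$$
The first integral on the right equals $1+z+W$, so the bracket is at least $a(s)^4g_W(z)$. Furthermore,
$$
1-a(s)=\frac12\big\|\sqrt{\rho(\cdot+s)}-\sqrt\rho\,\big\|_{L_2(\R)}^2\le\frac{s^2}{2}\big\|(\sqrt\rho)'\big\|_{L_2(\R)}^2=\frac{\pi^2s^2}{2T^2}\,,
$$
and hence $a(s)^4\ge1-2\pi^2s^2/T^2$. We insert this in \eqref{Duh} and use $\rho(t)\le2\pi t/T^2$ along with $\int_0^\infty s^kP_s\,\rd s=k!\,\G^{k+1}$. With $Y:=\lambda\G g_W(z)\in L_\infty(D)$ and $\eta:=(2\pi\tau/T)^2$, we arrive at
$$
z+Y\le\ve+\frac{2\pi M}{T^2}\G^21+\frac{4\pi^2}{T^2}\G^2Y\le\delta:=\ve+\eta\big(M+\|Y\|_\infty\big)\,.
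$$
On the one hand, Lemma~\ref{L2} now gives $\lambda\le(1+\delta)^3\Lambda_z$. On the other hand, $0\le Y\le1+\delta$ because $z\ge-1$, so that $\delta\le\ve+\eta M+\eta(1+\delta)$. Combining the two,
$$
\frac{\lambda-\Lambda_z}{3\lambda}\le1-\Big(\frac{\Lambda_z}{\lambda}\Big)^{1/3}\le\frac{\delta}{1+\delta}\le\ve+\eta(1+M)\,.
$$
Letting $\ve\to0$ shows that $T$ does not exceed the right-hand side of \eqref{Tz}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}~(iii)]
Write $\Lambda:=\Lambda_z$ and $U:=U_\Lambda$, and choose $\kappa>0$ with $U\ge2\kappa-1$. The function $H:=\Lambda(1+U+W)^{-3}$ is bounded, and
\begin{equation}\label{Tay}
\Lambda g_W(U+\xi)\le\Lambda g_W(U)-H\xi+C\xi^2\,,\qquad|\xi|\le\kappa\,.
\end{equation}
Let $\nu$ be the first Dirichlet eigenvalue of $-\Delta-H$, with eigenfunction $\varphi>0$ and $\|\varphi\|_\infty=1$. If $\nu$ were negative, then $U+\delta\varphi$ would be a stationary subsolution for small $\delta>0$ by \eqref{Tay}, contradicting the maximality of $U$. So $\nu\ge0$ and $\varphi$ is superharmonic. Since $\Delta U$ is bounded, $U\in C^1(\bar D)$, and Hopf's lemma gives $|U|\le C\varphi$.

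Let $\lambda=(1+\gamma)\Lambda$ with $\gamma>0$ small, and let $\beta>0$. For $0\le t\le1/(\beta\sqrt\gamma)$ set
$$
\sigma:=(1+\gamma)(U-\beta\gamma t\varphi)\,,\qquad\xi:=\sigma-U\,.
$$
Then $|\xi|\le C\sqrt\gamma\,\varphi\le\kappa$ and $|\xi+\beta\gamma t\varphi|\le C\gamma\varphi$, with constants independent of $\beta$ and $\gamma$. By \eqref{Tay} and $\nu\ge0$,
$$
\frac{\partial_t\sigma-\Delta\sigma+\lambda g_W(\sigma)}{1+\gamma}\le-\beta\gamma\varphi-H(\xi+\beta\gamma t\varphi)+C\xi^2\le(C'-\beta)\gamma\varphi\,.
$$
For $\beta=C'$, $\sigma$ is a subsolution with $\sigma(0)\le0$. By \eqref{max}, the maximal energy solution starting from rest stays above $\kappa-1$ up to time $1/(\beta\sqrt\gamma)$, as claimed.
\end{proof}

\begin{rem}
Multiplying $g_W$ by a bounded function $f\ge0$ affects neither the computation in Lemma~\ref{L2} nor the one leading to \eqref{Tz}. Both thus apply, with $W=0$ and $\ve=0$, to the solution of \eqref{Pe} starting from rest, before touchdown. Since a subsolution bounded away from $-1$ yields a stationary solution of \eqref{Pe} by monotone iteration, the touchdown time is at most $2\pi\tau(3\lambda/(\lambda-\lambda_*))^{1/2}$ for $\lambda>\lambda_*$. Unlike the bound in \cite{GhG08}, this does not require the extremal solution to be regular.
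\end{rem}

\end{document}
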